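\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\def\R{\mathbb R}

\begin{document}
\title{Planar Central Configurations with Many Collinear Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a line containing more than two thirds of the bodies of a planar central configuration is an axis of symmetry, whatever the masses. For the Newtonian potential this bound is optimal for every number of bodies. In particular, if $n\ge7$ and exactly two bodies are off a line, then the configuration is a kite and these two masses are equal. We also show that, for $n\ge 5$, two equal masses separated by a line that carries all the other bodies are mirror images of each other. In contrast with the four-body case, no convexity is needed.
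\end{abstract}

\section{Introduction}

Consider $n$ bodies with masses $m_i>0$ and distinct positions $q_i\in\R^2$, subject to the equations
\[
\ddot q_i=\sum_{j\ne i}m_j\frac{q_j-q_i}{r_{ij}^{\,p}},\qquad r_{ij}=\|q_i-q_j\|.
\]
The Newtonian problem corresponds to $p=3$. Unless otherwise stated, $p$ is any positive number. We write $M$ for the total mass and $q_G$ for the center of mass.

\begin{definition}
The configuration $q=(q_1,\dots,q_n)$ is a \emph{central configuration} (c.c.) if, for some $\lambda>0$,
\begin{equation}\label{cc}
\sum_{j\ne i}m_j\frac{q_j-q_i}{r_{ij}^{\,p}}+\lambda(q_i-q_G)=0,\qquad i=1,\dots,n .
\end{equation}
A line $\ell$ is an \emph{axis of symmetry} if the reflection in $\ell$ sends each body to a body of the same mass. The configuration is a \emph{kite} if it has an axis of symmetry containing exactly $n-2$ bodies.
\end{definition}

Equations (\ref{cc}) can rarely be solved, and it is useful to have conditions under which all their solutions are symmetric. Most of the known ones concern four bodies. Building on work of Long and Sun \cite{LS}, Perez-Chavela and Santoprete \cite{PS} proved that a convex Newtonian c.c.\ of four bodies is a kite if two opposite masses are equal and are not smaller than both of the others. Albouy, Fu and Sun \cite{AFS} removed the last restriction and allowed every $p>0$. They also treated $n$ bodies in dimension $n-2$. The Newtonian convex kite is unique by a result of Leandro \cite{Le}, and Tomar \cite{To} has recently proved the uniqueness of the convex c.c.\ for any four masses and any cyclic order.

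In the four-body kite theorem, a line passing through all the bodies but two turns out to be an axis of symmetry. Two hypotheses are used, convexity and the equality of two masses, and neither can be omitted \cite{AFS}. Here we ask when a line through many of the bodies of a planar c.c.\ must be an axis of symmetry. Conley's perpendicular bisector theorem (see \cite{Mo90}) shows that for $n\ge4$ there cannot be exactly one body off a line. With two bodies off the line, A.~Oliveira \cite{AO} obtained the symmetry in the limit problem of one large body and four infinitesimal satellites, two of which are diametrically opposite.

Our main result has no hypothesis on the masses or on convexity, and allows any number of bodies off the line.

\begin{theorem}\label{th1}
If a line contains more than $2n/3$ bodies of a planar central configuration of $n$ bodies, then it is an axis of symmetry.
\end{theorem}

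Since $n-2>2n/3$ exactly when $n\ge7$, we obtain the following.

\begin{corollary}\label{cor}
Let $n\ge7$ and let $q$ be a central configuration with $q_3,\dots,q_n$ on a line $\ell$ and $q_1,q_2\notin\ell$. Then $m_1=m_2$ and $q$ is a kite with axis $\ell$.
\end{corollary}

If the two masses are assumed equal, convexity becomes superfluous already for five bodies.

\begin{theorem}\label{th2}
Let $n\ge5$ and let $q$ be a central configuration with $q_3,\dots,q_n$ on a line $\ell$. If $m_1=m_2$ and $q_1,q_2$ lie strictly on opposite sides of $\ell$, then $q$ is a kite with axis $\ell$.
\end{theorem}

The greater part of the paper is devoted to showing that Theorem \ref{th1} cannot be improved for any value of $n$.

\begin{theorem}\label{th3}
Let $p=3$. For every $n\ge3$ there are $n$ positive masses and a planar central configuration with exactly $\lfloor 2n/3\rfloor$ bodies on a line that is not an axis of symmetry. For $n=6$, the convex hull can be taken to be a quadrilateral with one diagonal on this line.
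\end{theorem}

Thus Corollary \ref{cor} fails for $n=6$, even for a convex quadrilateral, and the hypothesis $m_1=m_2$ cannot be dropped from Theorem \ref{th2}. The other two hypotheses of Theorem \ref{th2} are needed as well. For $n=4$ there are concave counterexamples \cite[Remark 2]{AFS}. For $n=5$, Gidea and Llibre \cite{GL} and Chen and Hsiao \cite{CH} found Newtonian c.c.'s with three bodies on a line and two equal masses on the same side of it. Our results are about symmetry only. We make no claim of uniqueness for $n\ge5$, nor of optimality for $p\neq3$.

Theorem \ref{th1} rests on a bound for point charge potentials that was conjectured by Gabrielov, Novikov and Shapiro \cite{GNS} and recently proved by Duan \cite{Du} and G.~Oliveira \cite{GO}. For Theorem \ref{th3} we add small masses to a given c.c., a technique that goes back to Xia \cite{Xi} and Moeckel \cite{Mo97}. The new difficulty is that two out of every three added bodies must lie exactly on one line.

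Section 2 contains the equations and two lemmas. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections 3, 4 and 5. The Appendix contains the numerical estimates for one six-body kite.

\section{Preliminaries}

After a dilation we may assume $\lambda=M$. Put $\sigma_{ij}=r_{ij}^{-p}-1$ and
\begin{equation}\label{field}
E(z)=(E_x(z),E_y(z))=\sum_{j:\,q_j\ne z}m_j\bigl(\|q_j-z\|^{-p}-1\bigr)(q_j-z).
\end{equation}
Then (\ref{cc}) becomes
\begin{equation}\label{eq}
E(q_i)=\sum_{j\ne i}m_j\sigma_{ij}(q_j-q_i)=0,\qquad i=1,\dots,n.
\end{equation}
Each term of (\ref{field}) is a gradient field. For every configuration, central or not,
\begin{equation}\label{cons}
\sum_i m_iE(q_i)=0,\qquad \sum_i m_i\,q_i\wedge E(q_i)=0 .
\end{equation}

The next lemma is due to Duan \cite{Du} and G.~Oliveira \cite{GO}. For completeness we include a proof by duality and an index count, for which we claim no novelty.

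\begin{lemma}\label{line}
Let $(\xi_j,h_j)$, $j=1,\dots,k$, be distinct points with $h_j>0$, and let $R_j(t)=(t-\xi_j)^2+h_j^2$. If the real numbers $c_j$ are not all zero, then $\sum_jc_jR_j^{-p/2}$ has at most $2k-1$ critical points on $\R$.
\end{lemma}

\begin{proof}
Suppose that $t_1,\dots,t_{2k}$ are distinct critical points. Then the square matrix with rows
\[
\bigl((t_l-\xi_j)R_j(t_l)^{-p/2-1}\bigr)_l,\qquad \bigl(h_jR_j(t_l)^{-p/2-1}\bigr)_l,\qquad j=1,\dots,k,
\]
is singular. If $(a_l)\neq0$ is in its kernel, the $2k$ points $(\xi_j,\pm h_j)$ are critical for
\[
\Psi(x,y)=\sum_{l=1}^{2k}a_l\bigl((x-t_l)^2+y^2\bigr)^{-p/2}.
\]
This function is analytic and nonconstant, and it satisfies
\[
y(\Psi_{xx}+\Psi_{yy})+p\Psi_y=0.
\]
At a critical point with $y\ne0$, the lowest nonconstant term of its Taylor series is therefore a harmonic polynomial, of some degree $d\ge2$. Such a point is an isolated zero of $\nabla\Psi$ of index $1-d<0$. Consequently at least $2k$ critical points off the $x$-axis remain after any small change of the $a_l$.

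We change the $a_l$ so that they are all nonzero and have nonzero sum. We may also require $\Psi_{xx}\ne0$ at every critical point on the $x$-axis: solve $\Psi_x(x,0)=0$ for $a_1$ as a function of $x$, and take for $a_1$ a regular value. On the axis we have $\Psi_{xy}=0$ and $\Psi_{xx}+(1+p)\Psi_{yy}=0$, so these critical points are saddles.

Now $\nabla\Psi$ is asymptotically radial near each $(t_l,0)$ and at infinity. Its winding number is thus $1$ on small circles around the $(t_l,0)$ and on a large circle. Adding the indices gives $1\le 2k-2k$, a contradiction.
\end{proof}

The following inequality is essentially Lemma 2 of \cite{AFS}.

\begin{lemma}\label{ineq}
If $\gamma>0$, $0<\theta<1$ and $v>-1$, then
\[
(1+\theta v)^{-\gamma}-(1+v)^{-\gamma}<\frac{1-\theta}{1+\theta}.
\]
\end{lemma}

\begin{proof}
For $v\le0$ the left side is not positive. For $v>0$ write $(1+v)^{-\gamma}=e^{-2x}$ with $x>0$. Since $1+\theta v\ge(1+v)^\theta$ and $\sinh$ is convex on $[0,\infty)$, the left side is at most
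\[
2e^{-(1+\theta)x}\sinh\bigl((1-\theta)x\bigr)\le\frac{1-\theta}{1+\theta}\,2e^{-(1+\theta)x}\sinh\bigl((1+\theta)x\bigr)<\frac{1-\theta}{1+\theta}.\qedhere
\]
\end{proof}

In what follows $\ell$ is always the $x$-axis.

\section{Proof of Theorem \ref{th1}}

Let $q_i=(x_i,y_i)$, $i=1,\dots,k$, be the bodies off $\ell$. We may assume $k\ge1$. By hypothesis there are at least $2k+1$ bodies on $\ell$. By the second component of (\ref{eq}), their abscissas are zeros of
\[
F(t)=\sum_{i=1}^k m_iy_i\Bigl(\bigl((t-x_i)^2+y_i^2\bigr)^{-p/2}-1\Bigr).
\]
Hence $F$ has at least $2k$ critical points.

Let $(\xi_j,h_j)$ be the distinct points among the $(x_i,|y_i|)$. There are at most $k$ of them. Let $m_j^\pm$ be the mass located at $(\xi_j,\pm h_j)$, or zero if there is no body there. Then
\[
F=\sum_jh_j(m_j^+-m_j^-)\bigl(R_j^{-p/2}-1\bigr).
\]
Lemma \ref{line} gives $m_j^+=m_j^-$ for every $j$, so $\ell$ is an axis of symmetry. \qed

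\section{Proof of Theorem \ref{th2}}

Place the origin where the segment $[q_1,q_2]$ meets $\ell$. Then $q_1=au$, $q_2=-bu$ and $q_l=(t_l,0)$ for $l\ge3$, where $u=(c,\sqrt{1-c^2})$. We may assume $a\ge b>0$ and $0\le c<1$. The squared distances $s_{il}=r_{il}^2$ are
\[
s_{1l}=a^2+t_l^2-2act_l,\qquad s_{2l}=b^2+t_l^2+2bct_l,
\]
so that
\begin{equation}\label{diff}
s_{1l}-s_{2l}=(a+b)(a-b-2ct_l).
\end{equation}
Since $m_1=m_2$, the second component of $E(q_l)=0$ reads
\begin{equation}\label{theta}
\sigma_{1l}=\theta\sigma_{2l},\qquad \theta=b/a .
\end{equation}
If $a=b$, then $r_{1l}=r_{2l}$ for all $l\geq 3$. Hence $\ell$ is the perpendicular bisector of $[q_1,q_2]$, and $q$ is a kite. We assume from now on that $a>b$, and we show that $n\le4$.

We first prove that all the $t_l$ are positive, adapting the argument of \cite{AFS}. In the basis $(1,0),u$ the equation $E(q_1)=0$ becomes
\begin{equation}\label{body1}
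\sum_{l\ge3}m_l\sigma_{1l}t_l=0,\qquad a\sum_{l\ge3}m_l\sigma_{1l}=-m_2(a+b)\sigma_{12}.
\end{equation}
By (\ref{theta}), $\sigma_{2l}-\sigma_{1l}$ has the sign of $\sigma_{1l}$, so $\sigma_{1l}(s_{1l}-s_{2l})\ge0$. Multiply by $m_l$ and sum over $l$. By (\ref{diff}) and (\ref{body1}) we get $\sigma_{12}\le0$, that is, $a+b\ge1$. Lemma \ref{ineq}, with $\gamma=2/p$ and $v=\sigma_{2l}$, now gives
\[
s_{1l}-s_{2l}<\frac{a-b}{a+b}\le(a+b)(a-b).
\]
By (\ref{diff}), $c>0$ and $t_l>0$ for every $l\ge3$.

Next we count the positive solutions of (\ref{theta}). That equation can be written as $s_{1l}=\Phi(s_{2l})$, where
\[
\Phi(s)=\bigl(1-\theta+\theta s^{-p/2}\bigr)^{-2/p},\qquad
\Phi'(s)=\theta\bigl((1-\theta)s^{p/2}+\theta\bigr)^{-1-2/p}.
\]
Thus $\Phi$ is increasing and concave, and the function
\[
T\longmapsto \Phi\bigl(b^2+T+2bc\sqrt T\bigr)-a^2-T+2ac\sqrt T
\]
is strictly concave on $(0,\infty)$. It vanishes at the $n-2$ distinct points $t_l^2$. Therefore $n-2\le2$. \qed

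\section{Proof of Theorem \ref{th3}}

Here $p=3$. For $n=3$ and $n=4$, take a side of the equilateral triangle or of the square, with equal masses. For $n=5$ take the configuration of \cite{GL,CH} recalled in the Introduction.

For $n\ge6$ we start from a six-body kite whose symmetry can be broken, by an amount $\eta$, while four bodies stay on $\ell$. An equilibrium point of $E$ then moves slightly off $\ell$. We put a small body there, and two much smaller bodies on $\ell$ next to it. This creates a new equilibrium point slightly off $\ell$, and the step can be repeated. The following definition isolates the property that is passed from one step to the next.

\begin{definition}
A triple $(\varphi,B,\psi)$ of analytic functions of a real variable is \emph{admissible at $X$} if, with $A=\varphi'$, we have at $X$
\[
\varphi=0,\quad A>0,\quad \frac12<\frac BA<\frac34,\quad\psi\ne0,\quad
\Gamma:=(4B-A)\frac{\psi'}{\psi}-\frac32B'\ne0 .
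\]
\end{definition}

\subsection*{The first six bodies}

For $w>0$ put
\[
h=\sqrt w,\quad s=w+t^2,\quad \sigma(t)=s^{-3/2}-1,\quad G(t)=s-s^{5/2},\quad f(r)=r(|r|^{-3}-1).
\]
Let $\Lambda$ be the affine function of $t$ that agrees with $G$ at $t=0.17$ and $t=0.46$, and let $D=G-\Lambda$. The next lemma is proved in the Appendix.

\begin{lemma}\label{base}
There is $w_*>0$ with the following properties.
\begin{enumerate}
\item For $w$ near $w_*$, the function $D$ has four simple zeros $t_3<0<t_4<t_5<t_6$. The linear system
\begin{equation}\label{lin}
\sum_{l\ne k}m_lf(t_l-t_k)=\sigma(t_k)t_k,\qquad k=3,\dots,6,
\end{equation}
is nonsingular, and its solution $(m_3,\dots,m_6)$ is positive.
\item The function $Z(w)=\sum_{l=3}^6m_l\sigma(t_l)+(2h)^{-3}-1$ changes sign at $w_*$.
\item For $w=w_*$ the following triple is admissible at a point of $(t_3,t_4)$:
\begin{align*}
\varphi(t)&=\sum_{l=3}^6m_lf(t_l-t)-\sigma(t)t,\\
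B(t)&=\sum_{l=3}^6m_l\bigl(1-|t_l-t|^{-3}\bigr)-\sigma(t)+3ws^{-5/2},\\
\psi(t)&=\tfrac12h\,s^{-5/2}D(t).
\end{align*}
\end{enumerate}
\end{lemma}

Write $\Lambda(t)=6(h\kappa_0-\kappa_1t)$. For small $\eta>0$ let
\[
q_1=(\eta\kappa_1,\,h+\eta\kappa_0),\qquad q_2=(-\eta\kappa_1,\,-h+\eta\kappa_0),
\]
\[
m_1=\frac{h}{2(h+\eta\kappa_0)},\qquad m_2=\frac{(1-\eta)h}{2(h-\eta\kappa_0)} .
\]
The product of the mass and the distance to $\ell$ is different for these two bodies, so they are not mirror images with equal masses. Let $q_l=(t_l,0)$ for $l=3,\dots,6$, where the $t_l$ and the masses $m_l$ are now unknowns. We call these six bodies \emph{level $0$}.

If $r_i$ is the distance from $q_i$ to $(t,0)$, then $r_1^2-r_2^2=\frac23\eta\Lambda(t)$. The vertical field of level $0$ at $(t,0)$ is therefore
\[
\tfrac12h\bigl[(r_1^{-3}-1)-(1-\eta)(r_2^{-3}-1)\bigr]=\eta\psi(t)+O(\eta^2).
\]
At $\eta=0$, the horizontal field at $(t,0)$ is $\varphi(t)$, and the $y$-derivative of the vertical field is $B(t)$.

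The bodies added below have masses $O(\eta^3)$ and stay away from $q_1,\dots,q_6$. So the eight equations
\begin{equation}\label{lev0}
\eta^{-1}E_y(q_l)=0,\qquad E_x(q_l)=0,\qquad l=3,\dots,6,
\end{equation}
reduce at $\eta=0$ to $\psi(t_l)=0$ and (\ref{lin}). Lemma \ref{base} provides a solution of this limit system with invertible Jacobian in the $t_l$ and $m_l$.

\subsection*{Adding three bodies}

Level $j\ge1$ consists of a body $P_j$ off $\ell$ and two bodies $Q_j,Q_j'$ on $\ell$. It involves six unknowns $X,Y,\alpha,\beta,a,\omega$ and a constant $\tau\ne0$. These depend on $j$, but we omit the index. We use the coordinates $(x,y)$ given by $z=O_j+\eta^{2j-2}(x,y)$, where
\[
O_1=0,\qquad O_{j+1}=O_j+\eta^{2j-2}(X,0).
\]
In these coordinates the three bodies are as follows.
\[
\begin{array}{c|l|l}
&\text{position}&\text{mass}\\ \hline
P_j&(X,\ \eta Y)&\eta^{6j-3}\alpha|Y|^3\\
Q_j&(X+\eta^2a,\ 0)&\eta^{6j}\beta(1-\omega)|\tau|^3\\
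Q_j'&(X+\eta^2(a+\tau),\ 0)&\eta^{6j}\beta\omega|\tau|^3
\end{array}
\]
Let $E^{(j)}$ be the part of (\ref{field}) that is due to the levels $0,\dots,j-1$, and put
\[
W=(W_1,W_2)(x,y,\eta)=\eta^{2-2j}\bigl(E^{(j)}(z)-E^{(j)}(Q_{j-1})\bigr).
\]
For $j=1$, any field evaluated at ``$Q_0$'' is to be read as zero. We argue by induction, with the following hypothesis.

\medskip
\noindent$(H_j)$ \emph{Away from the bodies, $W$ extends analytically to $\eta=0$, jointly in $x,y,w$ and the unknowns of the previous levels, and $W_2(x,0,0)\equiv0$. When $w=w_*$ and those unknowns take their limit values, the triple
\[
\varphi=W_1(x,0,0),\qquad B=\partial_yW_2(x,0,0),\qquad\psi=\partial_\eta W_2(x,0,0)
\]
is admissible at some point.}
\medskip

Lemma \ref{base} gives $(H_1)$. Assume $(H_j)$, and let $X$ vary near the admissible point. Below, $\varphi,A,B,\psi$ and their derivatives are evaluated at $X$, and all fields are measured in units of $\eta^{2j-2}$.

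Since $W$ is a gradient, $\partial_yW_1=\partial_xW_2$. Taylor's formula gives
\begin{align*}
W_1(X,\eta Y,\eta)&=W_1(X,0,\eta)+\eta^2\bigl(Y\psi'+\tfrac12Y^2B'\bigr)+O(\eta^3),\\
W_2(X,\eta Y,\eta)&=\eta(\psi+BY)+O(\eta^2),\\
W_1(X+\eta^2x,0,\eta)&=W_1(X,0,\eta)+\eta^2Ax+O(\eta^3),\\
W_2(X+\eta^2x,0,\eta)&=W_2(X,0,\eta)+\eta^3\psi'x+O(\eta^4).
\end{align*}
The field of $P_j$ at the point $(X+\eta^2x,\eta^2y)$ is
\begin{equation}\label{fieldP}
\eta\alpha|Y|^3\,\frac{(-\eta x,\ Y-\eta y)}{\bigl(\eta^2x^2+(Y-\eta y)^2\bigr)^{3/2}}+O(\eta^4).
\end{equation}
For $y=0$ this equals $\bigl(-\eta^2\alpha x,\ \eta\alpha Y-\frac{3\alpha}{2Y}\eta^3x^2\bigr)+O(\eta^4)$.

Up to $O(\eta^4)$, the field of $Q_j'$ at $Q_j$ is $(\eta^2\beta\omega\tau,0)$, and the field of $Q_j$ at $Q_j'$ is $(-\eta^2\beta(1-\omega)\tau,0)$. The field of these two bodies at $P_j$ is $O(\eta^4)$. So is the field of all later levels at the bodies of level $j$. The field of the levels $\ge j$ at $Q_{j-1}$ is $O(\eta^3)$.

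We impose $E(P_j)=E(Q_j)=E(Q_j')=E(Q_{j-1})$. These are six scalar equations. After division by the indicated power of $\eta$ they extend analytically to $\eta=0$, with the following values.
\begin{equation}\label{levj}
\begin{array}{l|c|l}
\text{expression}&\text{divided by}&\text{value at }\eta=0\\ \hline
E_x(P_j)-E_x(Q_{j-1})&1&\varphi\\
E_y(P_j)-E_y(Q_{j-1})&\eta&\psi+BY\\
E_y(Q_j)-E_y(P_j)&\eta&(\alpha-B)Y\\
E_x(Q_j')-E_x(Q_j)&\eta^2&(A-\alpha-\beta)\tau\\
E_y(Q_j')-E_y(Q_j)&\eta^3&\tau\bigl(\psi'-3\alpha(a+\tau/2)/Y\bigr)\\
E_x(Q_j)-E_x(P_j)&\eta^2&(A-\alpha)a+\beta\omega\tau-Y\psi'-\frac12Y^2B'
\end{array}
\end{equation}
The last column vanishes if $X$ is the admissible point,
\[
Y=-\frac\psi B\neq0,\qquad\alpha=B>0,\qquad\beta=A-B>0,\qquad a+\frac\tau2=\frac{Y\psi'}{3B},
\]
and
\begin{equation}\label{tau}
\beta\Bigl(\omega-\frac12\Bigr)\tau=\frac{Y\psi\,\Gamma}{3B}.
\end{equation}
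The right side of (\ref{tau}) is not zero. We may therefore choose any limit value $\omega\in(0,1)\setminus\{1/2\}$, and define the constant $\tau\ne0$ by (\ref{tau}). The Jacobian of the last column of (\ref{levj}) with respect to $(X,Y,\alpha,\beta,a,\omega)$ is triangular. Its diagonal entries are
\[
A,\quad B,\quad Y,\quad-\tau,\quad-3\alpha\tau/Y,\quad\beta\tau,
\]
and none of them is zero.

\begin{lemma}
The limit value of $\omega$ can be chosen so that $(H_{j+1})$ holds.
\end{lemma}

\begin{proof}
The field $\widetilde W$ of level $j+1$ is obtained as follows. We add to $W$ the fields of $P_j,Q_j,Q_j'$, evaluate at $(X+\eta^2x,\eta^2y)$, subtract the value at $Q_j$, and divide by $\eta^2$. By (\ref{fieldP}) and the expansions preceding it, $\widetilde W$ is analytic at $\eta=0$ and $\widetilde W_2(x,0,0)\equiv0$.

Put $x=a+\tau\zeta$ with $\zeta>1$, and let
\[
K=\frac{1-\omega}{\zeta^3}+\frac{\omega}{(\zeta-1)^3},\qquad R=\frac{3B}{A-B}.
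\]
Admissibility gives $3<R<9$. At the limit values of the unknowns, the same expansions yield
\[
\widetilde\varphi=\beta\tau\Bigl(\zeta-\omega-\frac{1-\omega}{\zeta^2}-\frac{\omega}{(\zeta-1)^2}\Bigr),\qquad
\widetilde\psi=-\frac{3\alpha\tau^2}{2Y}\,\zeta(\zeta-1)\neq0,
\]
\[
\widetilde A=\beta(1+2K)>0,\qquad \widetilde B=B+2\alpha-\beta K=\beta(R-K).
\]
The function $\widetilde\varphi$ has a unique zero $\zeta>1$, which depends analytically on $\omega\in(0,1)$. As $\omega\to1$ we have $\zeta\to2$ and $K\to1$. As $\omega\to0$ we have $\zeta\to1$, $\omega(\zeta-1)^{-3}\to3$ and $K\to4$. The corresponding limits of $\widetilde B/\widetilde A$ are
\[
\frac{R-1}3>\frac23\qquad\text{and}\qquad\frac{R-4}9<\frac59 .
\]
Hence $\frac12<\widetilde B/\widetilde A<\frac34$ for all $\omega$ in some open interval.

Finally, at this zero
\[
\frac{\tau}{\beta}\,\widetilde\Gamma=(4R-1-6K)\Bigl(\frac1\zeta+\frac1{\zeta-1}\Bigr)-\frac92\Bigl(\frac{1-\omega}{\zeta^4}+\frac\omega{(\zeta-1)^4}\Bigr).
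\]
The right side is analytic in $\omega\in(0,1)$ and tends to $6R-15>0$ as $\omega\to1$. Its zeros are therefore isolated. We choose $\omega\ne1/2$ in the above interval, avoiding these zeros.
\end{proof}

\subsection*{End of the proof}

Let $n=3J+6$ with $J\ge0$, and take the levels $0,\dots,J$. Consider the system formed by (\ref{lev0}) and by the rescaled equations (\ref{levj}) for $j=1,\dots,J$. At $\eta=0$ the equations of each level do not involve the unknowns of later levels. So the Jacobian at our solution is block triangular, with invertible diagonal blocks.

By the implicit function theorem, the system has a solution depending continuously on $(w,\eta)$ near $(w_*,0)$. For $\eta>0$ it gives a configuration with positive masses and without collisions. The field $E$ vanishes at all its bodies, except possibly at $q_1$ and $q_2$.

By (\ref{cons}), the vector $m_1E(q_1)=-m_2E(q_2)$ is parallel to $q_1-q_2$, which is not horizontal. The configuration is thus central as soon as $E_y(q_1)=0$. As $\eta\to0$, the quantity $E_y(q_1)$ tends to $-hZ(w)$, which changes sign at $w_*$. For every small $\eta>0$ it therefore vanishes for some $w$ near $w_*$.

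The resulting c.c.\ has exactly $2J+4=2n/3$ bodies on $\ell$. The line $\ell$ is not an axis of symmetry, because a symmetry would have to exchange $q_1$ and $q_2$. For $J=0$ the convex hull is the quadrilateral $q_1q_3q_2q_6$, since $t_3<0<t_6$.

For the other values of $n\ge7$ we truncate the last level $J\geq1$.
\begin{itemize}
\item If $n=3J+5$, we omit $Q_J'$ and give $Q_J$ the mass $\eta^{6J}$. We keep the rows 1, 2, 3 and 6 of (\ref{levj}), the last one without the term $\beta\omega\tau$. They are triangular in $(X,Y,\alpha,a)$, with nonzero diagonal entries $A,B,Y,A-B$. There are $2J+3$ bodies on $\ell$.
\item If $n=3J+4$, we keep only $P_J$, with $\alpha=1$, and solve the rows 1 and 2 for $(X,Y)$. There are $2J+2$ bodies on $\ell$.
\end{itemize}
In both cases the rest of the argument is unchanged, and the number of bodies on $\ell$ is $\lfloor2n/3\rfloor$. \qed

\section*{Appendix}

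We prove Lemma \ref{base}, with $w_*\in I=[0.28811,\,0.28812]$. All the numbers below come from the displayed formulas and can be checked with a ten-digit calculator. Intervals are rounded outward.

\medskip\noindent\emph{The zeros of $D$.}
By construction, $t_4=0.17$ and $t_6=0.46$ are zeros. At both ends of $I$ one finds
\begin{equation}\label{signs}
D(-0.82500)<0<D(-0.82497),\qquad D(0.24652)<0<D(0.24655).
\end{equation}
The derivative $\partial_wD$ is the difference between $1-\frac52s^{3/2}$, which is strictly concave in $t$, and its affine interpolant at $t_4,t_6$. Hence $D(t)$ is monotone in $w$ for each $t$, and (\ref{signs}) holds on all of $I$. This gives the zeros $t_3$ and $t_5$.

The second derivative $D''=2-5s^{3/2}-15t^2s^{1/2}$ is strictly decreasing in $|t|$, so it has at most two zeros. By Rolle's theorem, the four zeros of $D$ are simple and there are no others.

\medskip\noindent\emph{The masses.}
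Put $f_{kl}=f(t_l-t_k)$, $b_k=\sigma(t_k)t_k$ and $\Pi=f_{35}f_{46}-f_{34}f_{56}-f_{36}f_{45}$. The determinant of (\ref{lin}) is $\Pi^2$, and the solution is given by
\begin{align*}
\Pi m_3&=f_{56}b_4-f_{46}b_5+f_{45}b_6,& \Pi m_4&=-f_{56}b_3+f_{36}b_5-f_{35}b_6,\\
\Pi m_5&=f_{46}b_3-f_{36}b_4+f_{34}b_6,& \Pi m_6&=-f_{45}b_3+f_{35}b_4-f_{34}b_5 .
\end{align*}
For $w\in I$ we use (\ref{signs}), together with the identity $\sigma=s^{-5/2}\Lambda$ at $t_3$, and obtain
\[
\begin{array}{ll}
b_3\in[-0.04031,-0.04026],& b_4\in[0.7823,0.7825],\\
b_5\in[0.9496,0.9499],& b_6\in[0.8421,0.8423],\\
f_{34}\in[0.0150,0.0152],& f_{35}\in[-0.2007,-0.2004],\\
f_{36}\in[-0.6794,-0.6793],& f_{45}\in[170.57,170.71],\\
f_{46}\in[11.600,11.601],& f_{56}\in[21.728,21.736].
\end{array}
\]
It follows that $\Pi\in[113.20,113.34]$ and
\begin{equation}\label{masses}
\begin{array}{ll}
m_3\in[1.320,1.324],& m_4\in[0.00351,0.00354],\\
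m_5\in[0.00067,0.00069],& m_6\in[0.0590,0.0593].
\end{array}
\end{equation}
This proves part 1.

At the two ends of $I$ the values are the following, with an error of at most one unit in the last digit.
\[
\begin{array}{c|r|r}
w&0.28811&0.28812\\ \hline
\Lambda(0.17)&0.260427464&0.260433002\\
\Lambda'&0.216420879&0.216405814\\
t_3&-0.824993&-0.824976\\
t_5&0.246545&0.246524\\
\sigma(t_3)&0.048818&0.048847\\
m_3&1.32162&1.32155\\
m_4&0.0035235&0.0035245\\
m_5&0.0006806&0.0006778\\
m_6&0.059159&0.059197\\
Z&-0.000027&0.000021
\end{array}
\]
Since $Z$ is analytic on $I$, it changes sign at some interior point $w_*$. This proves part 2.

\medskip\noindent\emph{Admissibility.}
From (\ref{signs}) and (\ref{masses}) we get $\varphi(0.0789)<0<\varphi(0.0797)$. So $\varphi$ has a zero $X$ between these two points. Put $d_l=t_l-X$ and $S=\sum_{l=3}^6 m_l|d_l|^{-3}$, and note that $M=1+\sum_{l=3}^6 m_l$. At $X$ we have
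\begin{align*}
A&=M+2S-s^{-3/2}+3X^2s^{-5/2},\\
B&=M-S-s^{-3/2}+3ws^{-5/2},\\
B'&=-3\sum_{l=3}^6 m_ld_l|d_l|^{-5}+3Xs^{-5/2}(1-5w/s).
\end{align*}
Here $M\in[2.383,2.388]$, $S\in[7.63,7.83]$ and $s\in[0.294335,0.294473]$. Therefore
\[
11.7<A<12.2,\qquad 6.65<B<6.9,\qquad B'>-185.
\]
In particular $\frac12<B/A<\frac34$ and $4B-A>14.4$.

On $[0.0789,0.0797]$ we have $D'<-0.1206$ and $0<D\le D(0.0789)<0.00663$. Hence $\psi(X)\ne0$ and
\[
\frac{\psi'}{\psi}=\frac{D'}{D}-\frac{5X}{s}<-19.5 .
\]
Consequently $\Gamma<-14.4\cdot19.5+1.5\cdot185<0$. This proves part 3. \qed

\end{document}
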